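\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Car}{{\mathcal C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\newcommand{\parag}[2]{\bigskip\noindent{$\S #1$ \bf #2}.}

\begin{document}

\title[Gau\ss\ mappings in arbitrary characteristic]
{On the image and the degree of the Gau\ss\ mapping for subvarieties of
commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a subvariety of an abelian variety $X$ and let $\gamma$ be the
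projection from its conormal variety to $\Lie(X)^*$. In characteristic zero,
by a theorem of Weissauer, $\gamma$ is dominant if and only if $Y$ has finite
stabilizer. We determine all possible images of $\gamma$, in every
characteristic and for every commutative algebraic group $X$. In
characteristic $p$ it follows that Weissauer's criterion, read with the
stabilizer scheme, holds on $X$ exactly when the $a$-number of $X$ is at most
$1$ or $\dim(X)\le 2$. For $a$-number at most $1$ the mapping $\gamma$ is
always separable. In characteristic zero we also show that a dominant $\gamma$
has degree at least $\dim(X)$ if $Y$ generates the abelian variety $X$.
\end{abstract}

\maketitle

\noindent{\bf Introduction}.
The conormal variety $\Lambda_Y$ of an irreducible subvariety $Y$ of an abelian
variety $X$ consists of the pairs $(y,\xi)$ where the invariant $1$-form $\xi$
vanishes on the tangent space of $Y$ at the regular point $y$, and of the limits
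of such pairs. Forgetting $y$ gives the Gau\ss\ mapping
$$ \gamma\colon \Lambda_Y\to \Lie(X)^*\ ,$$
a morphism between varieties of dimension $g=\dim(X)$. Weissauer [W, theorem~1]
proved that $\gamma$ is dominant unless $Y$ is {\it degenerate}, that is, stable
under a nonzero abelian subvariety. This strengthens a theorem of Abramovich [A]
on the classical Gau\ss\ mapping. Through the index formula of Franecki and
Kapranov [FK] it has become a basic tool for perverse sheaves and for the
Schottky problem; see e.g.\ [Kr], [CK].

Although [W] is phrased over an algebraically closed field, its argument needs
characteristic zero. In characteristic $p$ the criterion remains true for smooth
$Y$. There the degree of $\gamma$ is the Euler characteristic up to sign, and
[W2] applies. For singular $Y$ it fails on every abelian variety of dimension
$\geq 2$, because $Y$ may be stable under an infinitesimal subgroup. The natural
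question is whether such subgroups are the only new obstruction. We are not
aware of earlier results on it.

We answer this question completely, and for all commutative algebraic groups. If
the $a$-number of $X$ is at most $1$, for instance if $X$ is ordinary or a torus,
then $\gamma$ maps $\Lambda_Y$ dominantly and separably to the annihilator of the
Lie algebra of the stabilizer scheme (theorem~1). For larger $a$-number this is
false, and what replaces it is our main result (theorem~2): {\it a cone is the
image of a Gau\ss\ mapping if and only if its conormal space at the generic point
is the Lie algebra of a subgroup scheme}. The statement is the same in all
characteristics and makes no separability assumption. From it we obtain, for
every $X$, the exact list of dimensions of Gau\ss\ images of subvarieties with
\'etale stabilizer (theorem~3). For comparison, the projective Gau\ss\ mapping
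is known to be very flexible in characteristic $p$; see Furukawa and Ito [FI]
and the work of Kaji and Fukasawa discussed there.

In characteristic zero we sharpen [W] in a second way. The inequality $d(Y)>0$
for the degree of $\gamma$ is replaced by $d(Y)\geq g$ whenever $Y$ generates $X$
(theorem~4). This bound was known for smooth $Y$ with ample normal bundle [JKLM].
For hypersurfaces it is an immediate consequence of a theorem of Voisin [V], on
which our proof also relies. The bound is attained for $g=2$ and $g=4$, and for
all $g$ it is optimal up to a factor $2$. We do not determine the exact minimum
of $d(Y)$.

The results are stated in $\S 1$, and $\S 2$ collects facts on the Cartier
operator. In $\S 3$ we show that the kernel of the differential of $\gamma$ is
the Lie algebra of a subgroup scheme. This gives theorem~1 and one half of
theorem~2. In characteristic zero the argument is the classical proof of
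reflexivity for dual varieties [Kl]; the new point is that Cartier's formula can
take the place of generic smoothness. The other half of theorem~2 is a
construction, carried out in $\S 4$. Theorems~3 and~4 are proved in $\S 5$ and
$\S 6$.

\parag{1}{Notations and statement of the results}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $X$
be a connected smooth commutative algebraic group over $k$ of dimension
$g\geq 1$. Put $\fg=\Lie(X)$ and $V=\fg^*$. We view $V$ as the space of invariant
$1$-forms, so that $T^*(X)=X\times V$. A subscript, as in $\fg_K$, denotes
extension of scalars. Subvarieties and cones are closed, reduced and irreducible.

For a subvariety $Y\subset X$ let $\Lambda_Y\subset X\times V$ be the closure of
the conormal bundle of $Y_{reg}$, and let $\gamma\colon\Lambda_Y\to V$ be the
projection. The {\it Gau\ss\ image} $\Sigma_Y$ is the closure of
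$\gamma(\Lambda_Y)$. It is a cone. We call $\gamma$ {\it separable} if
$\Lambda_Y\to\Sigma_Y$ is, that is, if the generic rank of $d\gamma$ equals
$\dim(\Sigma_Y)$.

Let $\Stab(Y)$ be the stabilizer group scheme and $\fs_Y$ its Lie algebra. Since
$Y$ is reduced, $\fs_Y$ consists of the invariant vector fields that are tangent
to $Y_{reg}$. Hence
\begin{equation}\label{span}
\mbox{the linear span of $\Sigma_Y$ is $\fs_Y^\perp$.}
\end{equation}
The group scheme $\Stab(Y)$ is finite \'etale if and only if $\fs_Y=0$. For $p=0$
this just says that it is finite.

\medskip
{\it Algebraic subspaces}. Let $K\supset k$ be a field. We call a subspace of
$\fg_K$ {\it algebraic} if it is the Lie algebra of a closed subgroup scheme of
$X_K$. For $p>0$ this holds if and only if the subspace is stable under the
$p$-linear operation $v\mapsto v^{[p]}$, see [DG, II, \S7]. For $p=0$ a connected
subgroup is determined by its Lie algebra. In both cases the property is
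therefore insensitive to extensions of $K$. For a cone $\Sigma\subset V$ with
function field $K$ we denote by $\fn_\Sigma\subset\fg_K$ its conormal space at
the generic point.

\medskip
{\it Invariants for $p>0$}. Write $\fg$ as the direct sum of a part on which
$[p]$ is bijective and a part on which it is nilpotent. Let $f$ be the dimension
of the first part, and let $\nu\geq 0$ be minimal such that $[p]^\nu$ kills the
second. Put
$$ a(X)=\dim\ker\,[p]\ ,\qquad \rho(X)=f+\nu\ .$$
For an abelian variety, $f$ is the $p$-rank and $a(X)$ is the usual $a$-number.
Note that $\rho(X)\le g$, with equality if and only if $a(X)\le 1$.

\begin{thm}
Suppose that $p=0$ and $X$ is semiabelian, or that $p>0$ and $a(X)\le 1$. Then for
every subvariety $Y$ the mapping $\gamma$ is separable and $\Sigma_Y=\fs_Y^\perp$.
In particular the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma\colon\Lambda_Y\to V$ is dominant.
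\item[(b)] $\gamma\colon\Lambda_Y\to V$ is generically \'etale.
\item[(c)] $\Stab(Y)$ is finite \'etale.
\end{enumerate}
\end{thm}

For abelian varieties and $p=0$ this is the theorem of [W]. For $p>0$ the word
\'etale cannot be omitted in (c). Indeed, let $X$ be an abelian variety with
$g\geq2$, and let $H$ be an infinitesimal subgroup of order $p$. The preimage $Y$
of a general very ample divisor of $X/H$ is reduced, irreducible and ample. So
$\Stab(Y)$ is finite, but it contains $H$, and by \eqref{span} the mapping
$\gamma$ is not dominant.

\begin{thm}
Let $p$ and $X$ be arbitrary. A cone $\Sigma\subset V$ is the Gau\ss\ image of a
subvariety of $X$ if and only if $\fn_\Sigma$ is algebraic. If this holds and
$\Sigma\neq 0$, then $\Sigma$ is the Gau\ss\ image of a hypersurface.
\end{thm}

For example, let $X=E_0\times E_1\times E_2$, with $E_0$ an ordinary and
$E_1,E_2$ supersingular elliptic curves. The conormal spaces of the cone
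$\xi_0^p=\xi_1\xi_2^{p-1}$ lie in $\Lie(E_1\times E_2)$, where $[p]$ vanishes. So
this cone is the Gau\ss\ image of a surface $Y$. It spans $V$, hence $\Stab(Y)$ is
finite \'etale although $\gamma$ is not dominant. In general we have

\begin{thm}
Let $p>0$ and $g\geq 2$.
\begin{enumerate}
\item[(a)] The numbers $\dim(\Sigma_Y)$, for subvarieties $Y$ with finite \'etale
stabilizer, are exactly the integers $m$ with $\max(2,\rho(X))\le m\le g$. Each of
them occurs for a hypersurface.
\item[(b)] If $a(X)\geq 2$, then $X$ contains a hypersurface whose Gau\ss\
mapping is inseparable.
\end{enumerate}
\end{thm}

Thus for $p>0$ the equivalence of (a) and (c) in theorem~1 holds for all
$Y\subset X$ if and only if $a(X)\le1$ or $g\le 2$. All Gau\ss\ mappings on $X$
are separable if and only if $a(X)\le 1$.

\begin{cor}
Under the hypotheses of theorem~1, let $Y$ have finite \'etale stabilizer. Then
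the classical Gau\ss\ mapping $\Gamma\colon Y_{reg}\to Gr(\dim(Y),\fg)$ is
generically unramified.
\end{cor}

\begin{proof}
If $d\Gamma$ kills $v\in T_y(Y)$, then $(v,0)$ is tangent to $\Lambda_Y$ at
$(y,\xi)$ for every conormal vector $\xi$ at $y$. This vector is killed by
$d\gamma$. For general $y$ and $\xi$, theorem~1 gives $v=0$.
\end{proof}

Let $d(Y)$ be the degree of $\gamma\colon\Lambda_Y\to V$. We say that $Y$
{\it generates} $X$ if the differences of its points do.

\begin{thm}
Let $p=0$ and let $X$ be an abelian variety. If $Y$ is not degenerate and
generates $X$, then $d(Y)\geq g$.
\end{thm}

Equality holds for a curve of genus two in its Jacobian, for a product of two
such curves, and for the theta divisor of Varley's fourfold [CGS, \S4]. A curve
of genus $g$ in its Jacobian has $d(Y)=2g-2$. Over $\mathbb C$, theorem~4 and the
index formula of [FK] give $\chi(P)\geq g$ for every perverse sheaf $P$ whose
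support has a component as in the theorem.

\parag{2}{Invariant forms and the Cartier operator}
Let $R$ be a $k$-algebra, $y\in X(R)$ and $D\in\Der_k(R)$. Define $Dy\in\fg_R$ by
$$\langle\omega,Dy\rangle=(y^*\omega)(D)\qquad (\omega\in V)\ .$$
This is additive in $y$. On $\fg_R$ and $V_R$ we let $D$ act through the
coefficients. Since $X$ is commutative, invariant forms are closed, so
\begin{equation}\label{closed}
D(Ey)-E(Dy)=[D,E]y\qquad (D,E\in\Der_k(R))\ .
\end{equation}
Suppose that $\xi\in V_R$ satisfies $\langle\xi,Dy\rangle=0$ for all $D$.
Differentiating this identity and using \eqref{closed}, we find
\begin{equation}\label{sym}
\langle D\xi,Ey\rangle=\langle E\xi,Dy\rangle\qquad\mbox{for all } D,E\ .
\end{equation}

Now let $p>0$. We use the following properties of the Cartier operator $\Car$ on
closed rational $1$-forms of a variety over $k$, see [C, chapter~II]. It is
$p^{-1}$-linear, it commutes with pullback, its kernel consists of the exact
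forms, and
$$ (\Car\omega)(D)^p=\omega(D^p)-D^{p-1}(\omega(D))\ .$$
On $X$ this shows that $\Car$ preserves $V$ and that
$\langle\Car\omega,v\rangle^p=\langle\omega,v^{[p]}\rangle$ for $v\in\fg$. The
last identity extends to $v\in\fg_L$ for any field $L\supset k$. If $L$ is
finitely generated and $y\in X(L)$, we apply Cartier's formula to $y^*\omega$ and
obtain
\begin{equation}\label{cartier}
(Dy)^{[p]}=D^py-D^{p-1}(Dy)\ .
\end{equation}

For an algebraically closed field $\Omega\supset k$ we extend $\Car$ to a
$p^{-1}$-linear map of $V_\Omega$. We call a subspace of $V_\Omega$ {\it stable}
if $\Car$ maps it to itself. Equivalently, its annihilator is algebraic.

\begin{lem}\label{stable}
\begin{enumerate}
\item[(a)] If $a(X)\le1$, every stable subspace of $V_\Omega$ is defined over $k$.
\item[(b)] If the coordinates of $\xi\in V_\Omega$ are linearly independent over
$k$, the smallest stable subspace containing $\xi$ has dimension $\rho(X)$.
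\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V_s\oplus V_n$, with $\Car$ bijective on $V_s$ and nilpotent on $V_n$.
By duality $\dim(V_s)=f$, the index of nilpotency on $V_n$ is $\nu$, and
$\dim\ker(\Car)=a(X)$. A stable subspace decomposes accordingly as
$W=W_s\oplus W_n$. A bijective $p^{-1}$-linear map over an algebraically closed
field has a basis of fixed vectors. So $V_s$ has such a basis, and the fixed
vectors in $V_\Omega$ are its finitely many ${\mathbb F}_p$-linear combinations.
As $W_s$ is also spanned by fixed vectors, it is defined over $k$.

For (a) let $j=\dim(W_n)$. Then $W_n\subset\ker(\Car^j)$, and this kernel has
dimension at most $j\cdot a(X)\le j$. So $W_n=\ker(\Car^j)$ is defined over $k$.

In (b) the vector $\xi=\xi_s+\xi_n$ lies in no proper subspace defined over $k$.
Hence $W_s=(V_s)_\Omega$, and $\Car^{\nu-1}\xi_n\neq0$ if $\nu>0$. So $W_n$ has
the basis $\xi_n,\Car\xi_n,\dots,\Car^{\nu-1}\xi_n$.
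\end{proof}

\parag{3}{The kernel of the differential of the Gau\ss\ mapping}
Fix a subvariety $Y$ and put $\Sigma=\Sigma_Y$. Let $K\subset L$ be the function
fields of $\Sigma$ and $\Lambda_Y$, and let $(y,\xi)\in X(L)\times V_L$ be the
generic point of $\Lambda_Y$. The space $\Der_k(L)$ has dimension $g$, and
$D\mapsto(Dy,D\xi)$ is injective. Since $Dy$ is tangent to $Y$, we have
$\langle\xi,Dy\rangle=0$ for all $D$. The image and the kernel of $d\gamma$ are
$$ I=\{D\xi\}\subset V_L\ ,\qquad \fn=\{Dy\mid D\xi=0\}\subset\fg_L\ .$$
By \eqref{sym} they annihilate each other. Their dimensions add up to $g$, so
\begin{equation}\label{perp}
\fn=I^\perp\ ,\qquad \langle\xi,\fn\rangle=0\ ,\qquad \fn_\Sigma\subset\fn\ .
\end{equation}
The last inclusion holds because $I$ is contained in the tangent space of
$\Sigma$.

\begin{prop}\label{kernel}
The subspaces $\fn\subset\fg_L$ and $\fn_\Sigma\subset\fg_K$ are algebraic.
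\end{prop}

\begin{proof}
Let $p=0$. Then $\gamma$ is separable, so $\fn=(\fn_\Sigma)_L$. Let
$F\subset X_{\overline K}$ be an irreducible component of the geometric generic
fiber of $\Lambda_Y\to\Sigma$. Its tangent spaces at general points all equal
$(\fn_\Sigma)_{\overline K}$. So this space is $\fs_F$, which is algebraic.

Let $p>0$, and let $D$ be a derivation with $D\xi=0$. For every $E\in\Der_k(L)$ we
have $D(E\xi)=[D,E]\xi$. Hence $D$ preserves $I$, and therefore also
$I^\perp=\fn$. It follows that $D^{p-1}(Dy)\in\fn$. Moreover $D^p\xi=0$, so
$D^py\in\fn$. By \eqref{cartier} we get $(Dy)^{[p]}\in\fn$. Thus $\fn$ is
algebraic.

Now let $v\in\fn_\Sigma$. Then $v^{[p]}\in\fn$, so
$\langle\xi,v^{[p]}\rangle=0$ by \eqref{perp}. This is an identity in $K$, and the
coordinates of $v^{[p]}$ lie in $K^p$. Applying any $E\in\Der_k(K)$ to it gives
$\langle E\xi,v^{[p]}\rangle=0$. This means that $v^{[p]}\in\fn_\Sigma$.
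\end{proof}

This proves that the condition in theorem~2 is necessary.

\begin{proof}[Proof of theorem 1]
The algebraic subspace $\fn$ is of the form ${\mathfrak h}_L$ for a subspace
${\mathfrak h}\subset\fg$. For $p>0$ this is lemma~\ref{stable}(a). For $p=0$ it
holds because a connected subgroup of a semiabelian variety is the closure of its
torsion points, and these are defined over $k$. By \eqref{perp} the space
$\mathfrak h$ annihilates $\Sigma$, so ${\mathfrak h}\subset\fs_Y$ by
\eqref{span}. Hence
$$ \dim(I)\le\dim(\Sigma)\le g-\dim(\fs_Y)\le g-\dim({\mathfrak h})=\dim(I)\ .$$
So equality holds throughout, and this is the assertion.
\end{proof}

\parag{4}{Hypersurfaces with prescribed Gau\ss\ image}
The cone $0$ is the Gau\ss\ image of $X$. So let $\Sigma$ be a cone of dimension
$m\geq1$ with $\fn_\Sigma$ algebraic. Put $B=\bbP\Sigma$ and $K_0=k(B)$. Represent
the generic point of $B$ by a vector $\eta\in V_{K_0}$ with one coordinate equal
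to $1$. Choose a separating transcendence basis $t_1,\dots,t_{m-1}$ of $K_0$, with
partial derivatives $\partial_j$. The vectors
$$\eta,\ \partial_1\eta,\ \dots,\ \partial_{m-1}\eta$$
are linearly independent. Their annihilator $\fn_0\subset\fg_{K_0}$ has dimension
$g-m$. It is algebraic, since it becomes $\fn_\Sigma$ over $k(\Sigma)$.

By a {\it solution} we mean a finitely generated separable extension $L/K_0$ of
transcendence degree $g-m$, together with a point $y\in X(L)$, such that
\begin{enumerate}
\item[(i)] $\langle\eta,Dy\rangle=0$ for all $D\in\Der_k(L)$,
\item[(ii)] the map $D\mapsto Dy$ is injective on $\Der_{K_0}(L)$.
\end{enumerate}
The {\it rank} of a solution is the rank of $D\mapsto Dy$ on $\Der_k(L)$, a space
of dimension $g-1$. Suppose the rank is $g-1$. Then the closure $Y$ of the image
of $y$ is a hypersurface with generic tangent space $\eta^\perp$, and so
$\Sigma_Y=\Sigma$. We first construct some solution and then raise its rank.

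\begin{lem}\label{exist}
A solution exists.
\end{lem}

\begin{proof}
1) We first find $L$ and $y$ such that $D\mapsto Dy$ maps $\Der_{K_0}(L)$
isomorphically onto $(\fn_0)_L$.

For $p=0$ take the generic point of the connected subgroup $H\subset X_{K_0}$ with
Lie algebra $\fn_0$.

For $p>0$ let $M$ be the function field of $X_{K_0}$. The $M$-span of $\fn_0$ in
$\Der_{K_0}(M)$ is closed under brackets and $p$-th powers. By Jacobson's Galois
correspondence [J, IV.8], it consists of all derivations that kill its field of
constants. So there are $z_1,\dots,z_m\in M$, killed by $\fn_0$, with linearly
independent differentials over $K_0$. They define a smooth morphism from a dense
open subset of $X_{K_0}$ to ${\mathbb A}^m_{K_0}$, with relative tangent spaces
$\fn_0$. Its image is open and hence contains a $K_0$-rational point. Let $y$ be a
generic point of the fiber over that point.

2) Complete the $t_j$ by elements $w_i$ to a separating transcendence basis of
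$L/k$, and put $\delta_i=\partial/\partial w_i$. Then
$\langle\eta,\delta_iy\rangle=0$. It remains to make the elements
$$ b_j=\langle\eta,\partial_jy\rangle\in L$$
vanish. By \eqref{closed}, and since $\delta_iy\in(\fn_0)_L$,
$$ \delta_ib_j=\langle\eta,\partial_j(\delta_iy)\rangle
 =\partial_j\langle\eta,\delta_iy\rangle-\langle\partial_j\eta,\delta_iy\rangle=0\ .$$

For $p=0$ this gives $b_j\in K_0$. Spread $H$ out to a smooth family of subgroups
over an open subset of $B$. On its total space the form $\langle\eta,dy\rangle$ is
the pullback of $\sum b_jdt_j$, and it restricts to zero on the zero section. So
all $b_j$ vanish, and we are done.

3) Let $p>0$. Put $k'=L^p$ and $R=k'(t_1,\dots,t_{m-1})$. Then $R$ is the common
kernel of the $\delta_i$. It contains $K_0$ and the $b_j$, it is finite over $k'$,
and the $\partial_j$ are $k'$-derivations of $R$. The Weil restriction
$\Res_{R/k'}(X_R)$ is a smooth group scheme over $k'$, see [BLR, 7.6]. Define a
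homomorphism
$$ \mu\colon\Res_{R/k'}(X_R)\to\Res_{R/k'}({\mathbb G}_a^{m-1})\ ,\qquad
 z\mapsto\bigl(\langle\eta,\partial_jz\rangle\bigr)_j\ .$$
Here $z\in X(R\otimes_{k'}A)$ for a $k'$-algebra $A$, and the $\partial_j$ are
extended $A$-linearly.

The differential of $\mu$ sends $u\in\fg_R$ to
$(\langle\eta,\partial_ju\rangle)_j$. Given $c_j\in R$, we can choose $u$ with
$\langle\eta,u\rangle=0$ and $\langle\partial_j\eta,u\rangle=-c_j$. Then
$\langle\eta,\partial_ju\rangle=c_j$. So the differential is surjective, and $\mu$
is smooth. Its image is an open subgroup of a connected group, hence $\mu$ is
surjective.

The fiber of $\mu$ over $(b_j)$ is therefore smooth and nonempty. It has a point
$z$ over a finite separable extension $k''/k'$. Since $L/k'$ is purely
inseparable, $L'=L\otimes_{k'}k''$ is a field, finite and separable over $L$. The
derivations $\partial_j$ and $\delta_i$ extend $k''$-linearly to $L'$. We have
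$\delta_iz=0$, because $z$ is defined over $R\otimes_{k'}k''$, and
$\langle\eta,\partial_jz\rangle=b_j$. Hence $(L',y-z)$ is a solution.
\end{proof}

To raise the rank we add points of a curve. This is a local version of the
convolution of conormal varieties used in [Kr].

\begin{lem}\label{raise}
Suppose that $p\neq2$, or that $p=2$ and $\Car\omega\notin k\omega$ for general
$\omega\in\Sigma$. If there is a solution of rank $<g-1$, then there is one of
larger rank.
\end{lem}

\begin{proof}
View the solution as a pair of morphisms $y\colon Z\to X$ and
$\eta\colon Z\to V$ on a smooth variety $Z$ with function field $L$. Let $o\in Z$
be a general closed point, and put $\omega=\eta(o)$. Let $P\subset\omega^\perp$ be
the image and $Q\neq0$ the kernel of $dy$ at $o$.

By (ii) the map $d\eta$ is injective on $Q$. Its image meets $k\omega$ only in
$0$, since one coordinate of $\eta$ is constant. By (i) and \eqref{sym}, the space
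$P$ annihilates $k\omega\oplus d\eta(Q)$. Comparing dimensions gives
\begin{equation}\label{PQ}
P=\bigl(k\omega\oplus d\eta(Q)\bigr)^\perp\subsetneq\omega^\perp\ .
\end{equation}

We claim that there is a smooth locally closed curve $T\subset X$ through $0$,
with tangent vector $v\in\omega^\perp\setminus P$ at $0$, such that $\omega|_T$
has a simple zero at $0$. Let $s$ denote a local parameter of such a curve and
$v(s)\in\fg$ its derivative. We need
$$ c=\langle\omega,v'(0)\rangle\neq0\ .$$
For $p\neq2$ take any $v\in\omega^\perp\setminus P$ and the curve
$s\mapsto sv+s^2u$ in \'etale coordinates at $0$. Then $c$ equals
$2\langle\omega,u\rangle$ plus a term independent of $u$, so a suitable $u$ works.
For $p=2$ we have $(d/ds)^2=0$, so \eqref{cartier} gives $v'(s)=v(s)^{[2]}$ and
$c=\langle\Car\omega,v\rangle^2$. By assumption this is nonzero for general
$v\in\omega^\perp$. This proves the claim.

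The equation $\langle\eta,v(s)\rangle=0$ now defines, near $(o,0)$, a subvariety
$Z'\subset Z\times T$ that is \'etale over $Z$. Let $z\colon Z'\to T\subset X$ be
the projection. Differentiating the equation gives
$$ Dz=-\frac{\langle D\eta,v(s)\rangle}{\langle\eta,v'(s)\rangle}\cdot v(s)\ .$$
So $\langle\eta,Dz\rangle=0$ for all $D$, and $Dz=0$ if $D$ kills $K_0$. Hence
$y+z$ is a solution. Since $v\notin P$, the kernel of $d(y+z)$ at $(o,0)$ is
$$\{D\in Q\mid\langle d\eta(D),v\rangle=0\}\ .$$
By \eqref{PQ} this is a proper subspace of $Q$. So the rank has increased at
$(o,0)$, and hence at the generic point.
\end{proof}

The case that lemma~\ref{raise} leaves open is covered by a direct construction
with $p$-th powers, a familiar device for projective Gau\ss\ mappings [FI].

\begin{lem}\label{exact}
Let $p>0$. Every nonzero cone $\Sigma\subset\ker(\Car)$ is the Gau\ss\ image of a
hypersurface for which $d\gamma$ has generic rank $1$.
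\end{lem}

\begin{proof}
Let $u_1,\dots,u_g$ be a separating transcendence basis of $k(X)$. Since $K_0$ is
separable over $k(t_1,\dots,t_{m-1})$, the assignment $t_j\mapsto u_j^p$ extends
to an embedding $K_0\hookrightarrow M^p$ for some finite separable extension
$M/k(X)$.

Choose a basis $dx_i$ of $\ker(\Car)\subset V$ with $x_i\in k(X)$. Write
$\eta=\sum c_i\,dx_i$ with $c_i\in K_0\subset M^p$. Then $\eta=dh$ for
$h=\sum c_ix_i\in M$. As $m-1<g$, the element $u_g$ is transcendental over $K_0$.
After replacing $h$ by $h+u_g^p$ if necessary, we may therefore assume that $h$ is
transcendental over $K_0$.

So there is a variety $U$ with function field $M$, \'etale over $X$, and a
dominant morphism $(\pi,h)\colon U\to B\times{\mathbb A}^1$ such that $dh=\eta$ has
no zeros. A general fiber of $h$ has a component $Z$ that dominates $B$. It is
smooth, with conormal line spanned by $\eta$. The closure of its image in $X$ is a
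hypersurface with Gau\ss\ image $\Sigma$. Finally $d\pi=0$, because
$K_0\subset M^p$. So $d\gamma$ has rank $1$.
\end{proof}

\begin{proof}[End of the proof of theorem 2]
For $m=1$ every solution has rank $g-1$ by (ii), and lemma~\ref{exist} suffices.
Let $m\geq2$. Lemmas~\ref{exist} and~\ref{raise} give a solution of rank $g-1$,
unless $p=2$ and $\Car\omega\in k\omega$ for all $\omega\in\Sigma$. A vector with
$\Car\omega\in k^*\omega$ is a multiple of one of the finitely many fixed vectors
of $\Car$. Since $\Sigma$ is irreducible of dimension $\geq2$, in the remaining
case we have $\Sigma\subset\ker(\Car)$, and lemma~\ref{exact} applies.
\end{proof}

\parag{5}{The proof of theorem 3}
Part (b) is lemma~\ref{exact} for $\Sigma=\ker(\Car)$.

For (a), suppose first that $\fs_Y=0$. By \eqref{span} the cone $\Sigma_Y$ spans
$V$, so it has dimension at least $2$. In the notation of $\S3$, the coordinates
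of $\xi$ are linearly independent over $k$. The space $I$ contains $\xi$ by
\eqref{perp}, and over $\overline L$ it is stable by proposition~\ref{kernel}. So
lemma~\ref{stable}(b) gives
$$\dim(\Sigma_Y)\geq\dim(I)\geq\rho(X)\ .$$

Conversely, let $\max(2,\rho(X))\le m\le g$. Choose a basis
$\omega_1,\dots,\omega_g$ of $V$ and an indeterminate $s$, and put
$$\zeta=\sum_{i=1}^g s^{ip^g}\omega_i\ .$$
The vectors $\zeta,\Car\zeta,\dots,\Car^{g-1}\zeta$ lie in $V_{k(s)}$. By
lemma~\ref{stable}(b) their span has dimension $\rho(X)$, and its annihilator is
algebraic. The space $V$ has a full flag of stable subspaces. Adding a suitable
member of this flag to the span, we get a subspace $W\subset V_{k(s)}$ of
dimension $m$ that contains $\zeta$ and has algebraic annihilator.

Let $w_1(s),\dots,w_m(s)$ be a basis of $W$. Define a rational map
${\mathbb A}^m\dashrightarrow V$ by
$$ \varphi(x_1,\dots,x_m)=\sum_{i=1}^m x_i\,w_i(s)\ ,\qquad s=(x_2/x_1)^p\ .$$
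It is homogeneous of degree one, so the closure $\Sigma$ of its image is a cone.
Since $s$ is a $p$-th power, $\partial\varphi/\partial x_i=w_i(s)$. Hence $\Sigma$
has dimension $m$, and its tangent space at $\varphi(x)$ is $W$. So $\fn_\Sigma$
is algebraic. By theorem~2 we have $\Sigma=\Sigma_Y$ for a hypersurface $Y$.

If $v\in\fg$ annihilates $\Sigma$, it annihilates the tangent space $W$ and in
particular $\zeta$. So $v=0$. By \eqref{span} the stabilizer of $Y$ is finite
\'etale. \qed

\parag{6}{The degree of the Gau\ss\ mapping in characteristic zero}
For the proof of theorem~4 we may assume $k={\mathbb C}$. We use the following
result.

\medskip\noindent
{\bf Theorem} (Voisin [V, theorem 0.4(i)]). {\it On a complex abelian variety, an
algebraic family of pairwise rationally equivalent effective zero-cycles of degree
$N$ has image of dimension at most $N-1$ in the $N$-th symmetric product.}

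\medskip
Let $Y$ be as in theorem~4. Then $0<\dim(Y)<g$, so in particular $g\geq2$. The
number $d(Y)$ is positive by theorem~1. It counts the zeros of a general invariant
form on $Y_{reg}$. These zeros are simple, and they avoid any given proper closed
subset of $Y$.

For an abelian subvariety $A$ let $Y_A$ be the image of $Y$ in $X/A$. Call
$y\in Y_{reg}$ {\it good} if, for each of the countably many $A$, the map
$Y\to Y_A$ is smooth at $y$ and sends $y$ to a regular point. Very general points
are good, and so are all zeros of a very general form. As in [W], we pass from
curves contracted by $\gamma$ to the abelian subvarieties they generate.

\begin{lem}\label{fibration}
If $d(Y)<g$, there is an abelian subvariety $A$ such that $Y_A$ is not degenerate
and $0<\dim(Y_A)<\dim(Y)$.
\end{lem}

\begin{proof}
Put $N=d(Y)$. Let $U\subset\bbP V$ be a dense open subset over which
$\bbP\Lambda_Y$ is finite \'etale and lies over $Y_{reg}$. Sending a form to its
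cycle of zeros $y_1+\dots+y_N$ defines a morphism
$\sigma\colon U\to{\rm Sym}^N(X)$. Its values are rationally equivalent, since $U$
is open in a projective space. By Voisin's theorem the image has dimension
$r\le N-1<g-1$. Also $r>0$, since the zeros sweep out a dense subset of $Y$.

For $s=y_1+\dots+y_N$ in the image, let $P_s\subset\bbP V$ be the linear space of
forms that are conormal to $Y$ at all $y_i$. A form in $U$ has exactly $N$ zeros
on $Y_{reg}$, so $\sigma^{-1}(s)=P_s\cap U$. Over a smooth dense open subset $S$
of the image, the $P_s$ therefore form a projective bundle
${\mathcal P}\subset S\times\bbP V$ with fibers of dimension $g-1-r\geq1$. The
projection $\beta\colon{\mathcal P}\to\bbP V$ is birational.

On $P_s$ the Jacobian determinant of $\beta$ is a section of a line bundle of
degree $g-(g-r)=r>0$. So it vanishes at some point $(s,\xi')$. By Zariski's main
theorem this point lies on a curve contracted by $\beta$. In other words, $\xi'$
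is conormal to $Y$ at all points of all cycles in a curve through $s$ in $S$. At
least one point of the cycle moves along this curve. So there is an irreducible
locally closed curve $E\subset Y_{reg}$ through one of the $y_i$, along which
$\xi'$ is conormal to $Y$. We take $s$ very general, so that this $y_i$ is good.

Let $A$ be generated by $E-E$. As $\xi'|_E=0$, the form $\xi'$ vanishes on
$\Lie(A)$ and comes from $X/A$. Since $y_i$ is good, $\xi'$ is conormal to $Y_A$ at
the image of $y_i$, so $Y_A\neq X/A$. Moreover $\dim(Y_A)<\dim(Y)$, because $E$
lies in the fiber through $y_i$. Now enlarge $A$ by dividing out the connected
stabilizer of $Y_A$. Then $Y_A$ is not degenerate, and $X/A$ is still nonzero.
Since $Y_A$ generates $X/A$, it has positive dimension.
\end{proof}

\begin{proof}[Proof of theorem 4]
We use induction on $g$. Suppose $d(Y)<g$, and choose $A$ as in
lemma~\ref{fibration} of minimal dimension. Let $y$ be a good point, and let $F$ be
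the component through $y$ of the fiber of $Y\to Y_A$.

1) {\it The translate $F-y$ generates $A$ and is not degenerate.} Let
$A'\subset A$ be the abelian subvariety it generates. Then
$\dim(Y_{A'})=\dim(Y)-\dim(F)=\dim(Y_A)$, so $Y_{A'}\to Y_A$ is generically
finite. An abelian subvariety stabilizing $Y_{A'}$ maps to zero in $X/A$, since
$Y_A$ is not degenerate. It therefore preserves the fibers of $Y_{A'}\to Y_A$ and
must be zero. By minimality $A'=A$.

If an abelian subvariety $A''$ stabilizes $F$, then $y+A''\subset Y$. Since $y$ is
good, $\dim(Y_{A''})=\dim(Y)-\dim(A'')$. Hence $Y+A''=Y$, and so $A''=0$.

With $e=\dim(A)$, the induction hypothesis now gives
$$ d(F)\geq e\geq2\ ,\qquad d(Y_A)\geq g-e\geq2\ ,$$
where $d(F)$ is the degree for $F-y\subset A$.

2) Let $\xi'$ be a very general invariant form on $X/A$. Each of its $d(Y_A)$
zeros on the regular locus of $Y_A$ is the image of a good point. Above each zero
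choose a component $F$ as in 1). A general $\xi''\in V$ has at least $e$ simple
zeros on each of these $F$, at regular points of $Y$ where $Y\to Y_A$ is smooth.

Near such a zero take analytic coordinates $(z,w)$ on $Y$, with $z$ coordinates on
$Y_A$. Write $\xi'=\alpha(z)\,dz$ and $\xi''=\lambda(z,w)\,dz+\tau(z,w)\,dw$. For
$\varepsilon\neq0$ the zeros of $\xi'+\varepsilon\xi''$ are the solutions of
$$\alpha(z)+\varepsilon\lambda(z,w)=0\ ,\qquad\tau(z,w)=0\ .$$
For $\varepsilon=0$ the Jacobian matrix of this system at the given point is block
triangular and invertible. So for small $\varepsilon\neq0$ the form
$\xi'+\varepsilon\xi''$ has at least $e(g-e)$ simple zeros on $Y_{reg}$. Simple
zeros persist under small changes of the form. Therefore
$$d(Y)\geq e(g-e)\geq g\ ,$$
contrary to our assumption.
\end{proof}

\end{document}
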